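\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{A Short Construction of Forward Self-Similar Solutions
of the Navier-Stokes Equations in the Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. We give a short proof of the theorem of Korobkov and Tsai
that self-similar data of any size generate smooth self-similar mild
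solutions of the Navier-Stokes equations in the 3D half space. The a priori
bound comes from the density of solenoidal test fields in $L^4_\sigma$, and
no estimate of the Green tensor is needed. The method also applies in
circular cones.

\section{Introduction}

Let $\Om=\R^3_+=\{x\in\R^3:x_3>0\}$. We study the Navier-Stokes equations
\begin{equation}\label{NS}
\pd_t u-\Delta u+u\cdot\nb u+\nb p=0,\quad \div u=0
\quad\text{in }\Om\times(0,\infty),
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{BC}
u|_{\pd\Om}=0,\qquad u|_{t=0}=a.
\end{equation}
A field $u$ is {\bf self-similar} if
$u(x,t)=\lambda u(\lambda x,\lambda^2t)$ for all $\lambda>0$. Equivalently,
\begin{equation}\label{SS}
u(x,t)=\frac1{\sqrt{2t}}\,U\Big(\frac x{\sqrt{2t}}\Big),
\end{equation}
and we call $U=u(\cdot,\frac12)$ its {\bf profile}. The datum $a$ is
self-similar if it is homogeneous of degree $-1$. With $A$ the Stokes
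operator and $\mathbb P$ the Helmholtz projection, $u$ is a {\bf mild
solution} of \eqref{NS}--\eqref{BC} if
\begin{equation}\label{mild}
u(t)=e^{-tA}a-\int_0^te^{-(t-s)A}\,\mathbb P\div(u\otimes u)(s)\,ds,
\qquad t>0,
\end{equation}
where the operator $e^{-tA}\mathbb P\div$ is defined, as usual, by duality.

Small self-similar solutions are obtained by contraction; see Giga-Miyakawa
\cite{GM}, Cannone-Planchon \cite{CP} and, for the half space, Yamazaki
\cite{Yamazaki}. The first large ones were found in $\R^3$ by Jia and
\v Sver\'ak \cite{JS}. Korobkov and Tsai \cite{KT} then treated the half
space. They estimate $e^{-tA}a$ pointwise through Solonnikov's formulas, bound
the profile by a contradiction argument involving the Euler equations, and
apply the Leray-Schauder theorem on an increasing family of half balls.

Bradshaw and Tsai \cite{BT1} discovered a direct a priori bound, obtained by
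cutting off the Stokes profile in a large ball, and combined it with the
Galerkin method. In \cite{BT2} they constructed in this way weak solutions in
the half space for data in $L^{3,\infty}$. That proof still uses Solonnikov's
formulas. It also needs a Bogovskii correction of the cut-off field, and
estimates of the errors that the cut-off and the correction create in the
equation. Recent variants in the whole space cut off the initial datum
(Lai-Miao-Zheng \cite{LMZ}) or, in two dimensions, a stream function (Choi
\cite[Appendix B]{Choi}).

The purpose of this note is to show that the kernel estimates, the cut-off
and its correction can all be dropped. We write $BC_w$ for bounded weak-*
continuous functions, and prove the following.

\begin{theorem}\label{main}
Let $\Om=\R^3_+$ and let $a\in L^{3,\infty}_\sigma(\Om)$ be self-similar; for
instance, let $a$ be any self-similar field in
$C^1_\loc(\bar\Om\setminus\{0\})$ with $\div a=0$ and $a|_{\pd\Om}=0$. Then
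\eqref{NS}--\eqref{BC} has a self-similar mild solution
$u\in BC_w([0,\infty);L^{3,\infty}_\sigma(\Om))$ with $u(0)=a$. It is smooth
in $\bar\Om\times(0,\infty)$, and there are constants $C_1,C_2$ such that
\begin{equation}\label{rates}
\norm{u(t)-e^{-tA}a}_{L^2(\Om)}=C_1t^{1/4},\quad
\norm{\nb(u(t)-e^{-tA}a)}_{L^2(\Om)}=C_2t^{-1/4},\quad\forall t>0.
\end{equation}
\end{theorem}

{\it Comments on Theorem \ref{main}}
\begin{enumerate}
\item For $C^1$ data this is \cite[Theorem 1.1]{KT}. For $L^{3,\infty}$ data,
the existence of weak solutions is in \cite{BT2}. Our contribution is the
proof.

\item Besides textbook functional analysis, we quote two classical linear
results: the existence of the Stokes semigroup in $L^q_\sigma$, which gives
$e^{-tA}a$ its meaning, and local regularity for the steady Stokes system,
which is used only for smoothness. No result of \cite{KT,BT1,BT2} is used.

\item The integral in \eqref{mild} converges absolutely in $L^2(\Om)$.

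\item In \cite{KT}, existence in circular cones is conditional on a decay
assumption for the Stokes flow, which is checked there only for the half and
whole spaces. Theorem \ref{cone} below removes this condition.
\end{enumerate}

Here is the idea. The profile has to solve the Leray equations
\begin{equation}\label{Leray}
LU+U\cdot\nb U+\nb P=0,\quad\div U=0,\qquad\text{where }
LU=-\Delta U-U-x\cdot\nb U.
\end{equation}
As in \cite{KT}, we look for $U=U_0+V$ with $U_0=e^{-A/2}a$ and $V$ in the
energy space $X=H^1_{0,\sigma}(\Om)$. In the energy identity for $V$, the
term $\int(V\cdot\nb V)\cdot U_0$ can be absorbed if $U_0$ is small in $L^4$.
Now the affine space $U_0+X$ does not change when a solenoidal test field
$\Phi$ is subtracted from $U_0$, and such fields are dense in $L^4_\sigma$ by
definition. So we may use as its origin a field $W=U_0-\Phi$ that is as small
in $L^4$ as we wish. The price is the force $L\Phi$, which is smooth and
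compactly supported. Hence the only property of $U_0$ needed for the bound is
$U_0\in L^4_\sigma$.

Working around a small background field, and using the Galerkin method, are
ideas of Bradshaw and Tsai. The first has an ancestor in Hopf's extension of
boundary data \cite{Hopf}, and splitting a field into a good part and a small
part is familiar from Calder\'on \cite{Calderon}. The simplification here is to
get the background from density alone.

Section \ref{S2} recalls the linear facts. Section \ref{S3} solves the Leray
equations, and Section \ref{S4} completes the proof of Theorem \ref{main}.
Section \ref{S5}, on cones, is not needed for that proof.

\section{Some properties of the Stokes system}\label{S2}

For a domain $\Om\subset\R^3$, let $(f,g)=\int_\Om f\cdot g$ and
$\norm f_q=\norm f_{L^q(\Om)}$, and let $\cV$ be the space of divergence-free
fields in $C_c^\infty(\Om)$. Let $L^q_\sigma$ be the closure of $\cV$ in
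$L^q$, and $X$ its closure in the norm
\[
\norm f_X=\big(\norm{\nb f}_2^2+\tfrac12\norm f_2^2\big)^{1/2}.
\]
By the Sobolev inequality, $X\subset L^3_\sigma\cap L^4_\sigma$ and
$\norm f_4\le\kappa\norm f_X$ for an absolute constant $\kappa$. The Stokes
operator in $L^2_\sigma$ is the nonnegative self-adjoint operator $A$ with
$D(A^{1/2})=X$ and $\norm{A^{1/2}f}_2=\norm{\nb f}_2$.

The space $L^{3,\infty}_\sigma$ consists of the $f\in L^{3,\infty}(\Om)$ with
$(f,\nb\psi)=0$ for all $\psi\in C_c^\infty(\R^3)$. It contains the $C^1$ data
of Theorem \ref{main}. Indeed $|a|\le C/|x|$, and integration by parts over
$\Om\cap\{|x|>\varepsilon\}$ leaves a boundary term $O(\varepsilon)$.

For $\Om=\R^3_+$ we use the following standard facts.

\medskip\noindent
{\bf (S1)} (\cite{McCracken,Ukai,FS}; see \cite{Yamazaki} for Lorentz
spaces.) {\sl For $1<q<\infty$, let $A=-\mathbb P\Delta$ have the domain
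$W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$; for $q=2$ this is the operator above.
Then $-A$ generates an analytic $C_0$-semigroup $e^{-tA}$ on $L^q_\sigma$, and
these semigroups agree on intersections. By interpolation they act on
$L^{3,\infty}_\sigma=(L^2_\sigma,L^4_\sigma)_{2/3,\infty}\subset
L^2_\sigma+L^4_\sigma$.}

\medskip\noindent
{\bf (S2)} (\cite[Lemma IV.1.1, Theorems IV.4.1 and IV.5.1]{Galdi}.) {\sl Let
$1<q<\infty$, $m\ge0$ and $f\in W^{m,q}_\loc(\bar\Om)$. Suppose that
$w\in W^{1,q}_\loc(\bar\Om)$ is divergence free, vanishes on $\pd\Om$, and
satisfies $(\nb w,\nb\vp)=(f,\vp)$ for all $\vp\in\cV$. Then
$w\in W^{m+2,q}_\loc(\bar\Om)$, and $-\Delta w+\nb P=f$ for some
$P\in W^{m+1,q}_\loc(\bar\Om)$.}

\medskip
For $F\in H^1_\loc(\Om)$ and $\vp\in\cV$ put
$\bka{LF,\vp}=(\nb F,\nb\vp)-(F+x\cdot\nb F,\vp)$. If $f$ is the self-similar
field with profile $F$ and $\vp_t(x)=\vp(\sqrt{2t}\,x)\in\cV$, a change of
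variables gives, for $t>0$,
\begin{equation}\label{change}
\frac d{dt}(f,\vp)+(\nb f,\nb\vp)=\bka{LF,\vp_t},\qquad
(f\cdot\nb\vp,f)=(F\cdot\nb\vp_t,F).
\end{equation}

\begin{lemma}[Boundary data at infinity]\label{linear}
Let $a$ be as in Theorem \ref{main}. Then $u_0(t)=e^{-tA}a$ is self-similar
and belongs to $C([0,\infty);L^2+L^4)$, with $u_0(0)=a$. Its profile $U_0$
lies in $L^4_\sigma\cap L^{3,\infty}_\sigma\cap H^1_\loc(\bar\Om)$, vanishes on
$\pd\Om$, and satisfies $\bka{LU_0,\vp}=0$ for all $\vp\in\cV$.
\end{lemma}

\begin{proof}
Self-similarity follows from
$A(f(\lambda\,\cdot))=\lambda^2(Af)(\lambda\,\cdot)$. Write $a=a_2+a_4$ with
$a_q\in L^q_\sigma$. Then (S1) gives the continuity, the inclusion
$U_0\in L^{3,\infty}_\sigma$, and
\[
U_0=e^{-A/2}a_2+e^{-A/2}a_4\in X+(W^{1,4}_0\cap L^4_\sigma)\subset L^4_\sigma.
\]
It also gives $\frac d{dt}(u_0,\vp)+(\nb u_0,\nb\vp)=0$. At $t=\frac12$ this
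is the last assertion, by \eqref{change}.
\end{proof}

\section{A priori bound and existence for Leray equations}\label{S3}

\begin{theorem}[Existence in any domain]\label{exist}
Let $\Om\subset\R^3$ be a domain and $U_0\in L^4_\sigma(\Om)$. Then there is
$V\in X$ such that $U=U_0+V$ satisfies
\begin{equation}\label{weak}
\bka{LV,\vp}=(U\cdot\nb\vp,U),\qquad\forall\vp\in\cV.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\Phi\in\cV$ so that $W=U_0-\Phi$ satisfies
$\kappa\norm W_4\le\frac12$. We seek $V=Z-\Phi$ with $Z\in X$. Then $U=W+Z$,
and \eqref{weak} says that
\[
N(Z,\vp):=\bka{LZ,\vp}-(L\Phi,\vp)-\big((W+Z)\cdot\nb\vp,\,W+Z\big)
\]
vanishes for all $\vp\in\cV$.

(i) {\it A priori bound.} For $Z\in\cV$, integration by parts gives
$\bka{LZ,Z}=\norm Z_X^2$ and, because $\div(W+Z)=0$, also
$((W+Z)\cdot\nb Z,Z)=0$. By H\"older's inequality,
\begin{align}
N(Z,Z)&=\norm Z_X^2-(L\Phi,Z)-\big((W+Z)\cdot\nb Z,W\big)\notag\\
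&\ge\norm Z_X^2-\sqrt2\,\norm{L\Phi}_2\norm Z_X
 -\big(\norm W_4+\kappa\norm Z_X\big)\norm W_4\norm Z_X\notag\\
&\ge\tfrac12\norm Z_X\big(\norm Z_X-M\big),\label{coercive}
\end{align}
where $M=2\sqrt2\,\norm{L\Phi}_2+2\norm W_4^2$.

(ii) {\it Galerkin approximation.} Take a sequence $\vp_1,\vp_2,\dots$ dense
in $\cV$ for the norm $\norm\vp_*=\norm{\nb\vp}_2+\norm{(1+|x|)\vp}_2$, and let
$E_k$ be the span of $\vp_1,\dots,\vp_k$. By \eqref{coercive}, $N(Z,Z)>0$ on
the sphere $\norm Z_X=M+1$ of $E_k$. Brouwer's theorem, in the form
\cite[Ch.~II, Lemma 1.4]{Temam}, then gives $Z_k\in E_k$ with
\[
\norm{Z_k}_X\le M+1,\qquad N(Z_k,\vp_j)=0\quad(j\le k).
\]
A subsequence converges to some $Z$ weakly in $X$ and, by Rellich's theorem,
strongly in $L^4_\loc(\Om)$. Each $\vp_j$ has compact support, so
$N(Z,\vp_j)=0$ for all $j$. Since $Z\in X$ and $W+Z\in L^4$, we have
$|N(Z,\vp)|\le C\norm\vp_*$. Hence $N(Z,\vp)=0$ for all $\vp\in\cV$.
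\end{proof}

\section{Self-similar solutions in the half space}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Take $U_0$ from Lemma \ref{linear} and $V$ from Theorem \ref{exist}. Let $u$
and $v$ be the self-similar fields with profiles $U=U_0+V$ and $V$, so that
$v(t)=u(t)-e^{-tA}a$. By scaling,
\begin{equation}\label{norms}
\begin{gathered}
\norm{v(t)}_2=(2t)^{1/4}\norm V_2,\qquad
\norm{\nb v(t)}_2=(2t)^{-1/4}\norm{\nb V}_2,\\
\norm{u(t)}_4^2=(2t)^{-1/4}\norm U_4^2 .
\end{gathered}
\end{equation}
This proves \eqref{rates}.

(i) {\it Continuity.} Dilations are strongly continuous in $L^2$. With
\eqref{norms}, this gives $v\in C([0,\infty);L^2)$ and $v(0)=0$. Thus
$u\in C([0,\infty);L^2+L^4)$ and $u(0)=a$. Moreover
$U\in L^{3,\infty}_\sigma$, because $V\in L^3_\sigma$, and
$\norm{u(t)}_{L^{3,\infty}}=\norm U_{L^{3,\infty}}$ for $t>0$. As
$C_c^\infty(\Om)$ is dense in the predual $L^{3/2,1}$, it follows that
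$u\in BC_w([0,\infty);L^{3,\infty}_\sigma)$.

(ii) {\it Integral equation.} By \eqref{change} and \eqref{weak},
\[
\frac d{dt}(v,\vp)=-(\nb v,\nb\vp)+(u\cdot\nb\vp,u),\qquad\vp\in\cV,\ t>0.
\]
By \eqref{norms}, the right side is at most $Ct^{-1/4}\norm\vp_X$ in absolute
value. So $v\in L^2(0,T;X)$ and $\pd_tv\in L^2(0,T;X^*)$ for every $T>0$, and
the equation extends to test fields in $X$. Fix $t>0$ and $\vp\in\cV$. The
field $\psi(s)=e^{-(t-s)A}\vp$ lies in the same class on $(0,t)$, and
$\pd_s\psi=A\psi$. The product rule in this class
\cite[Ch.~III, Lemma 1.2]{Temam} gives
\[
\frac d{ds}(v,\psi)=-(\nb v,\nb\psi)+(u\cdot\nb\psi,u)+(v,A\psi)
=(u\cdot\nb\psi,u).
\]
Integrating over $(0,t)$, we obtain
\[
\big(u(t)-e^{-tA}a,\vp\big)
=\int_0^t\big(u(s)\cdot\nb e^{-(t-s)A}\vp,\,u(s)\big)\,ds,
\]
which is \eqref{mild}. Since
$\norm{\nb e^{-\tau A}\vp}_2\le\tau^{-1/2}\norm\vp_2$ by the spectral theorem,
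the integrand in \eqref{mild} has $L^2$ norm at most
$C(t-s)^{-1/2}s^{-1/4}$, which is integrable.

(iii) {\it Smoothness.} The field $U\in H^1_\loc(\bar\Om)$ is divergence free
and vanishes on $\pd\Om$. Adding $\bka{LU_0,\vp}=0$ to \eqref{weak} gives
\[
(\nb U,\nb\vp)=(f,\vp)\quad\forall\vp\in\cV,\qquad
f=U+x\cdot\nb U-U\cdot\nb U .
\]
We apply (S2) repeatedly; all spaces are local on $\bar\Om$. From $U\in L^6$
and $\nb U\in L^2$ we get $f\in L^{3/2}$, hence $U\in W^{2,3/2}\subset W^{1,3}$.
Then $f\in L^2$, hence $U\in H^2$. For $m\ge2$, $H^m$ is an algebra, so
$U\in H^m$ implies $f\in H^{m-1}$ and $U\in H^{m+1}$. Thus \eqref{Leray} holds
with $U,P\in C^\infty(\bar\Om)$. Therefore $u$ and
$p=(2t)^{-1}P(x/\sqrt{2t})$ are smooth in $\bar\Om\times(0,\infty)$ and solve
\eqref{NS} with $u|_{\pd\Om}=0$.
\end{proof}

\section{Boundary data at infinity in cones}\label{S5}

For $C^1$ data, Lemma \ref{linear} can also be derived from the spectral
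theorem. This needs no $L^q$ theory, and so it works in the cones
\[
K_\alpha=\{x\in\R^3:x_3>|x|\cos\alpha\},\qquad0<\alpha<\pi.
\]
It also yields $\nb U_0\in L^2$, the property for which \cite{KT} estimates
the Green tensor.

\begin{theorem}\label{cone}
Let $\Om=K_\alpha$, and let $a\in C^1_\loc(\bar\Om\setminus\{0\})$ be
self-similar with $\div a=0$ and $a|_{\pd\Om}=0$. Define $e^{-tA}a$ by
\eqref{superpose} below; for $\alpha=\pi/2$ this agrees with {\rm(S1)}. Then
the conclusions of Lemma \ref{linear} hold, and $\nb U_0\in L^2(\Om)$. The
conclusions of Theorem \ref{main} hold too, with smoothness in
$(\bar\Om\setminus\{0\})\times(0,\infty)$.
\end{theorem}

\begin{proof}
We cut off a vector potential, as Hopf did. Since $\div a=0$ and
$x\cdot\nb a=-a$, we have $a=\curl(a\times x)$. Fix
$\eta\in C_c^\infty(0,\infty)$ with $\int_0^\infty\eta(s)\frac{ds}s=1$, and put
\[
b=\curl\big(\eta(|x|)\,a\times x\big)
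=\eta(|x|)\,a+|x|\,\eta'(|x|)\Big(a-\frac{a\cdot x}{|x|^2}\,x\Big).
\]
Extended by zero, $b$ is Lipschitz, compactly supported and divergence free in
$\R^3$. Translating it in the $x_3$ direction and mollifying shows that
$b\in X$. The fields $b_r(x)=r^{-1}b(x/r)$ satisfy
\begin{gather*}
\int_0^\infty b_r(x)\,\frac{dr}r=a(x),\qquad
\int_0^\infty|b_r(x)|\,\frac{dr}r\le\frac C{|x|},\\
\norm{b_r}_2=Cr^{1/2},\qquad\norm{\nb b_r}_2=Cr^{-1/2},\qquad
\norm{b_r}_4=Cr^{-1/4}.
\end{gather*}
Hence $a_\infty=\int_1^\infty b_r\frac{dr}r$ lies in
$L^4_\sigma\cap L^{3,\infty}$, with $\nb a_\infty\in L^2$ and
$a-a_\infty=\int_0^1b_r\frac{dr}r\in L^2_\sigma$. Define
\begin{equation}\label{superpose}
u_0(t)=e^{-tA}a:=\int_0^\infty e^{-tA}b_r\,\frac{dr}r
=a_\infty+\int_0^1e^{-tA}b_r\,\frac{dr}r
+\int_1^\infty(e^{-tA}b_r-b_r)\,\frac{dr}r .
\end{equation}
For $\alpha=\pi/2$ this agrees with (S1), since the integral representing $a$
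converges in $L^2_\sigma+L^4_\sigma$. By the spectral theorem,
\[
\norm{e^{-tA}f}_X\le C_t\norm f_2,\qquad
\norm{e^{-tA}f-f}_X\le C_t\norm{\nb f}_2\qquad(f\in X),
\]
with $C_t$ locally bounded on $(0,\infty)$. So the last two integrals in
\eqref{superpose} converge absolutely in $X$, locally uniformly in $t>0$.

It follows that $u_0$ inherits from the fields $e^{-tA}b_r$ the zero boundary
value and the equation $\frac d{dt}(u_0,\vp)+(\nb u_0,\nb\vp)=0$. It is
self-similar, because scaling by $\lambda$ turns $e^{-tA}b_r$ into
$e^{-tA}b_{r/\lambda}$. Thus $\bka{LU_0,\vp}=0$ by \eqref{change}. Since
$U_0-a_\infty\in X$, we have $U_0\in L^4_\sigma\cap L^{3,\infty}_\sigma$,
$\nb U_0\in L^2$ and $U_0-a\in L^2$. By scaling, the last inclusion shows that
$u_0-a$ belongs to $C([0,\infty);L^2)$ and vanishes at $t=0$. This proves the
conclusions of Lemma \ref{linear}.

Theorem \ref{exist} holds in every domain. Besides these two results, Section
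\ref{S4} uses only the dilation invariance of $\Om$, the Stokes operator in
$L^2_\sigma$, and (S2). The last is local, and is valid at interior points and
smooth boundary points \cite{Galdi}, that is, away from the vertex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT1} Z. Bradshaw and T.-P. Tsai, Forward discretely self-similar
solutions of the Navier-Stokes equations II, Ann. Henri Poincar\'e 18 (2017),
1095--1119.

\bibitem{BT2} Z. Bradshaw and T.-P. Tsai, Rotationally corrected scaling
invariant solutions to the Navier-Stokes equations, Comm. Partial Differential
Equations 42 (2017), 1065--1087.

\bibitem{Calderon} C. P. Calder\'on, Existence of weak solutions for the
Navier-Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc.
318 (1990), 179--200.

\bibitem{CP} M. Cannone and F. Planchon, Self-similar solutions for
Navier-Stokes equations in $\R^3$, Comm. Partial Differential Equations 21
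(1996), 179--193.

\bibitem{Choi} H. Choi, Self-similar solutions of the two-dimensional
incompressible Euler equation from large initial data, arXiv:2607.19700.

\bibitem{FS} R. Farwig and H. Sohr, Generalized resolvent estimates for the
Stokes system in bounded and unbounded domains, J. Math. Soc. Japan 46 (1994),
607--643.

\bibitem{Galdi} G. P. Galdi, {\it An Introduction to the Mathematical Theory
of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer,
2011.

\bibitem{GM} Y. Giga and T. Miyakawa, Navier-Stokes flow in $\R^3$ with
measures as initial vorticity and Morrey spaces, Comm. Partial Differential
Equations 14 (1989), 577--618.

\bibitem{Hopf} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik,
Math. Ann. 117 (1941), 764--775.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial
time for weak solutions of the Navier-Stokes equations and forward
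self-similar solutions, Invent. Math. 196 (2014), 233--265.

\bibitem{KT} M. Korobkov and T.-P. Tsai, Forward self-similar solutions of the
Navier-Stokes equations in the half space, Anal. PDE 9 (2016), 1811--1827;
arXiv:1409.2516.

\bibitem{LMZ} B. Lai, C. Miao and X. Zheng, Forward self-similar solutions of
the Navier-Stokes equations in $\R^n$, arXiv:2609.33316.

\bibitem{McCracken} M. McCracken, The resolvent problem for the Stokes
equations on halfspace in $L_p$, SIAM J. Math. Anal. 12 (1981), 201--228.

\bibitem{Temam} R. Temam, {\it Navier-Stokes Equations: Theory and Numerical
Analysis}, AMS Chelsea, 2001.

\bibitem{Ukai} S. Ukai, A solution formula for the Stokes equation in
$\R^n_+$, Comm. Pure Appl. Math. 40 (1987), 611--621.

\bibitem{Yamazaki} M. Yamazaki, The Navier-Stokes equations in the weak-$L^n$
space with time-dependent external force, Math. Ann. 317 (2000), 635--675.

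\end{thebibliography}

\end{document}
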